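\documentclass[aps,12pt,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bld}[1]{\boldsymbol{#1}}
\newcommand{\m}{\hat m}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the hermiticity of the mass-square operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilkuhn's mass-square operator for closed systems acts on half of the Dirac components, but it is not hermitian. For two particles with Coulomb attraction, its spectrum is shown to be real. On all states of positive mass squared, bound or unbound, it is self-adjoint in an explicit local scalar product, and unitarily equivalent to the squared Dirac-Coulomb Hamiltonian at positive energies. A new version includes the Breit interaction and keeps both the real spectrum and the self-adjointness. With the unmodified Breit interaction, or with three or more particles, the spectrum fills open regions of the complex plane.
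\end{abstract}
\maketitle

Bound states of $n$ Dirac particles are usually sought as solutions of $H\Psi=E\Psi$, with a Dirac-Coulomb or Dirac-Breit Hamiltonian and a spinor of $4^n$ components. For closed systems, Pilkuhn \cite{P1,P2} has converted this equation into $M^2\psi=E^2\psi$, where $E$ is the cms energy and $\psi$ retains half of the components. The operator $M^2$ can serve as the mass term of a Klein-Gordon equation for the whole system. A decay $E\to E'$ then produces a photon with the exact recoil kinematics \cite{P1,P3},
\begin{equation}\label{recoil}
\omega=(E^2-E'^2)/2E .
\end{equation}
The drawback is that $M^2$ is not hermitian. It is therefore not clear that its spectrum is real, that it conserves a positive probability, or that it accounts for all positive-energy states of $H$. This note proves these three properties for two particles with Coulomb attraction, without expanding in the coupling or in the mass ratio. It also constructs an operator $M^2$ which contains the Breit interaction and has the first two properties. Finally, it shows that the spectrum is never real for $n\ge3$.

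The two-body formalism goes back to \cite{MP,HHP} and is described in \cite{Pbook}. In \cite{HHP}, real eigenvalues are attributed to the simultaneous validity of the adjoint equation. By itself, however, such a pair of equations also admits complex conjugate eigenvalues. Changing the scalar product is a known remedy for non-hermitian operators \cite{SGH}; the task is to find one and to prove it positive. The unmodified Breit equation has a pole at a finite distance, which is avoided in \cite{CWW,MS} by exponential interactions. The square root introduced below follows the same idea. A self-adjoint two-body Dirac-Coulomb operator was constructed in \cite{DO} for couplings below $2/\pi$. The realization used here borrows from that work the separation of the kernel of the kinetic energy, and it is close in spirit to \cite{EL}. The other borrowed tools are complex scaling \cite{AC}, the virial theorem \cite{W}, and the notion of spectral points of positive type \cite{LMM}.

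Planck's constant and the velocity of light are set to 1, and $c$ denotes positive constants. All masses $m_i$ are positive. In the cms, $\sum\bld p_i=0$, and the wave functions depend on the relative coordinates $\bld r$. They form a Hilbert space $\mathcal H$ with the ordinary scalar product $\la\cdot,\cdot\ra$. The equations to be considered are
\begin{equation}\label{dirac}
(W_E-T-\m)\Psi=0,\qquad T=\sum\bld\alpha_i\bld p_i,\quad \m=\sum\beta_im_i,\quad W_E(\bld r)=E\,w(E\bld r),
\end{equation}
with $E>0$ and a hermitian matrix function $w$. The Coulomb and Breit potentials $V$ are homogeneous of degree $-1$, so $W_E=E-V$ has this form with $w=1-V$. Let $U_t\Phi(\bld r)=t^{3(n-1)/2}\Phi(t\bld r)$ be the unitary dilation. The substitution $\Psi=U_E\Phi$ gives
\begin{equation}\label{pencil}
EA\Phi=\m\Phi,\qquad A=w-T .
\end{equation}
The total chirality $\Gamma=\gamma_1^5\cdots\gamma_n^5$ commutes with $A$ and anticommutes with $\m$. Call its eigenspaces $\mathcal H_\pm$, and write $\Phi=\psi+\chi$ accordingly. The operator $M=A^{-1}\m$ exchanges $\mathcal H_+$ and $\mathcal H_-$, and
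\begin{equation}\label{M2}
M^2\psi=E^2\psi,\qquad M^2=A^{-1}\m A^{-1}\m\quad\text{on }\mathcal H_+ .
\end{equation}
This is the $n$-body construction of \cite{P1,P2}. Products of operators have their natural domains, so the eliminated component must be square integrable. A number $s$ is in the spectrum if $s-M^2$ has no bounded inverse defined on all of $\mathcal H_+$.

The scalar product which makes $M^2$ hermitian is
\begin{equation}\label{sp}
(\psi,\psi')=2\la\psi,A\psi'\ra=2\int\psi^\dagger(w-T)\psi' .
\end{equation}
It is local and independent of $E$. Although $A$ is indefinite, \eqref{sp} is positive on Dirac-Breit bound states for every $n$. To see this, let $T+V$ be symmetric on a domain which is invariant under $\Gamma$ and all $U_t$. Let $\Psi_k$ be orthonormal eigenfunctions of $H$ with energies $E_k>0$. Solutions of \eqref{pencil} with different real $E$ are orthogonal with respect to $A$, and $\Gamma\Phi_k$ is a solution for $-E_k$. Thus $(\psi_k,\psi_l)=\la\Phi_k,A\Phi_l\ra$, which vanishes for $E_k\ne E_l$. For $E_k=E_l$, note that $U_t^{-1}\Psi_k$ is an eigenfunction of $t(T+V)+\m$ with the same eigenvalue. This gives $(t-1)\la U_t^{-1}\Psi_k,(T+V)\Psi_l\ra=0$, and in the limit $t\to1$ the virial theorem $\la\Psi_k,(T+V)\Psi_l\ra=0$. Therefore
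\begin{equation}\label{ortho}
(\psi_k,\psi_l)=\la\Psi_k,\m\Psi_l\ra/E_l=\delta_{kl}.
\end{equation}
This argument does not cover the continuum, nor does it exclude complex spectrum.

For two particles, put $\bld r=\bld r_1-\bld r_2$, $g=-q_1q_2>0$ and $m_\pm=m_1\pm m_2$, with $m_1\ge m_2$. The interaction will be
\begin{equation}\label{W}
W_E=\frac{g-B}{r}+\sqrt{E^2+B^2/r^2},\qquad
g+2\|B\|<g_c=\frac{4}{\pi/2+2/\pi}\approx1.81 .
\end{equation}
Here $B(\hat{\bld r})$ is a continuous hermitian matrix function which commutes with $\Gamma$, and $\|B\|$ is its maximal norm. The form required in \eqref{dirac} holds with $w=W_1$, so $M^2$ is still independent of $E$. The choice $B=0$ gives the Dirac-Coulomb equation. The Breit interaction is $B/r$ with
\begin{equation}\label{breit}
B=\tfrac12g\,[\bld\alpha_1\bld\alpha_2+(\bld\alpha_1\hat{\bld r})(\bld\alpha_2\hat{\bld r})],\qquad \|B\|=2g .
\end{equation}
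In this case \eqref{W} allows $g\le0.36$, or nuclear charges up to $Z=49$. The unmodified Dirac-Breit equation has $E$ in place of the square root.

The results are as follows. In (A)--(C), $n=2$, the masses are arbitrary, \eqref{W} holds, and $A$ is the self-adjoint operator defined below.

\medskip\noindent
(A) {\it The spectrum of $M^2$ is real. It consists of $(-\infty,m_-^2]$, of $[m_+^2,\infty)$, and of isolated eigenvalues of finite multiplicity in between. These are exactly the numbers $E^2$ for which \eqref{dirac} has a bound state with $m_-<E<m_+$.}

\medskip\noindent
(B) {\it For $f\in C_c^\infty(0,\infty)$, the resolvent defines bounded operators $f(M^2)$, linear and multiplicative in $f$. Let $\mathcal S_+$ be the union of their ranges, the space of wave packets of positive mass squared. It contains all bound states. On $\mathcal S_+$, the product \eqref{sp} is positive definite, and $M^2$ is essentially self-adjoint with respect to it. The spectrum of this self-adjoint operator is the closure of the positive part of the spectrum in (A). On the range of each $f(M^2)$, the new norm is equivalent to the ordinary one.}

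\medskip\noindent
(C) {\it For $B=0$, the self-adjoint operator in (B) is unitarily equivalent to the restriction of $H^2$ to the spectral subspace $H>0$.}

\medskip\noindent
(D) {\it Let $n\ge3$, and let $w\to1$ when all interparticle distances tend to infinity. Then the spectrum of $M^2$ contains every complex $s$ of sufficiently large modulus. For three equal masses $m$, it contains every $s$ with $|s|\ge9m^2$. For $n=2$, $g>0$ and the unmodified Dirac-Breit equation, it is the whole plane. Here $A$ may be any closed injective operator which commutes with $\Gamma$ and acts as $w-T$, in the sense of distributions, away from coinciding positions.}

\medskip
Statement (B) gives the time dependence proposed in \cite{P1} a probability interpretation. On the completion of $\mathcal S_+$, $\exp(-i\tau M^2)$ is unitary. For a system of total momentum $\bld P$, so is the Klein-Gordon evolution $\exp(-it\sqrt{\bld P^2+M^2})$. Conservation of its energy and momentum, $E=\omega+\sqrt{E'^2+\omega^2}$, is \eqref{recoil}. In the cases (D), on the other hand, the spectrum lies in no half plane. Then $M^2$ generates no strongly continuous evolution on $\mathcal H_+$, and no equivalent scalar product makes it self-adjoint.

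The square root in \eqref{W} also has a perturbative motivation. This is a formal expansion, and the proofs do not use it. The Breit operator couples the large-large to the small-small components, across an energy difference close to $2E$. In second order it thereby produces the term $+B^2/(2Er^2)$. This is the spurious term of order $g^4$ because of which the Breit operator is normally used in first order only \cite{BS}. The square root adds $-B^2/(2Er^2)$ to the Hamiltonian and cancels it. Through order $g^4$, \eqref{W} thus reproduces the usual Breit-Pauli levels, without the annihilation term of positronium.

The proofs for two particles start by splitting \eqref{W} into a homogeneous and a bounded part. For $\re z>0$ and complex $\lambda$, put
\begin{equation}\label{L}
\begin{gathered}
C=g-B+|B|,\qquad D=T-C/r,\qquad Y_z=\sqrt{z^2+B^2/r^2}-|B|/r,\\
L(z,\lambda)=Y_z-D-\lambda\m .
\end{gathered}
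\end{equation}
Equation \eqref{dirac} is $L(E,1)\Psi=0$, while $A-\lambda\m=L(1,\lambda)$. One has $g\le C\le g+2\|B\|$. For $b\ge0$, the numbers $\sqrt{z^2+b^2}\mp b$ have the product $z^2$. The first has the smaller modulus, since the principal root has a positive real part. Hence $\|Y_z\|\le|z|$. Moreover, $Y_z$ is holomorphic in $z$, with $Y_z^\dagger=Y_{\bar z}$ and $Y_z=z+O(1/r)$. It is positive for $z>0$. For non-real $z$, $\im Y_z$ is definite with the sign of $\im z$, uniformly outside any ball around the origin.

Next, $D$ has to be defined. At fixed $\bld p$, the matrix $T=(\bld\alpha_1-\bld\alpha_2)\bld p$ has the eigenvalues $0$ and $\pm2|\bld p|$. Let $\Lambda$ project on the positive one and $\Pi$ on the kernel, and put $\Pi'=1-\Pi$. From $2\Pi=1+(\bld\alpha_1\hat{\bld p})(\bld\alpha_2\hat{\bld p})$ one finds
\begin{equation}\label{Pi}
\Pi\m=\m\Pi' .
\end{equation}
On the positive spectral subspace of the free Dirac operator of mass $m$, Evans, Perry and Siedentop \cite{EPS} proved the form inequality $r^{-1}\le\frac12(\pi/2+2/\pi)\sqrt{\bld p^2+m^2}$. On the range of $\Lambda$, one has $\bld\alpha_1\bld p=|\bld p|$. The limit $m\to0$ therefore gives $\la u,r^{-1}u\ra\le\la u,Tu\ra/g_c$ for $u=\Lambda u$.

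Let $\mathcal Q$ be the Hilbert space with the squared norm $\|\Phi\|^2+q(\Phi)$, where $q(\Phi)=\la\Phi,(|T|+r^{-1})\Phi\ra$. The form $d$ of $T-C/r$ is bounded on $\mathcal Q$. By the last inequality, so is the operator $S=2\Lambda-1$. With $u=\Lambda\Phi$ and $v=\Phi-u$,
\begin{equation}\label{coer}
\re d(S\Phi,\Phi)=\la u,(T-C/r)u\ra+\la v,(|T|+C/r)v\ra\ge c\,q(\Phi),
\end{equation}
because $g\le C$ and $\|C\|<g_c$. Consider $f=(d\pm i)\Phi$ in the dual space $\mathcal Q^*$. Testing with $\Phi$ bounds $\|\Phi\|^2$ by $\|f\|_{\mathcal Q^*}\|\Phi\|_{\mathcal Q}$. Testing with $S\Phi$ then bounds $q(\Phi)$ by a multiple of the same quantity. The mutually adjoint maps $d\pm i:\mathcal Q\to\mathcal Q^*$ are thus bounded below, hence bijective. Their restriction to the vectors with image in $\mathcal H$ defines a self-adjoint operator $D$.

All $L(z,\lambda)$, and in particular $A$, are taken on the domain of $D$. It is invariant under $\Gamma$ and $U_t$, and
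\begin{equation}\label{scale}
U_t^{-1}L(tz,t\lambda)U_t=t\,L(z,\lambda),\qquad t>0 .
\end{equation}
For $\eta\in C_c^\infty$, the commutator $[T,\eta]$ is bounded. So $\eta$ preserves the domain of $T$, and by interpolation that of $|T|^{1/2}$. It therefore preserves $\mathcal Q$ and the domain of $D$, with $[D,\eta]=[T,\eta]$.

The virial theorem carries over to \eqref{W}. Suppose $L(1,\lambda)\Phi=0$ with real $\lambda$. By \eqref{scale}, $L(t,t\lambda)U_t\Phi=0$, so that $\la U_t\Phi,[Y_t-Y_1-(t-1)\lambda\m]\Phi\ra=0$. Division by $t-1$ gives in the limit
\begin{equation}\label{virial}
\lambda\la\Phi,\m\Phi\ra=\la\Phi,(1+B^2/r^2)^{-1/2}\Phi\ra>0\qquad(\Phi\ne0).
\end{equation}
The case $\lambda=0$ shows that $A$ is injective. Hence $A$ has dense range, and $M$ is a closed operator.

Since $T$ is not elliptic, the essential spectrum needs some care. The basic fact is that approximate solutions can only escape to infinity:

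\medskip\noindent
(E) {\it If $\Phi_j\to0$ weakly and $L(z,\lambda)\Phi_j\to0$ in norm, there are $\tilde\Phi_j$ in the domain of $T$ such that $\tilde\Phi_j-\Phi_j\to0$ and $(z-T-\lambda\m)\tilde\Phi_j\to0$ in norm.}

\medskip\noindent
For the proof, take a real $\eta\in C_c^\infty$ and put $\phi_j=\eta\Phi_j$. The vectors
\[
G_j=(Y_z-D)\phi_j=\eta L\Phi_j+\lambda\m\phi_j-[T,\eta]\Phi_j
\]
are bounded, and so is $q(\phi_j)$ by \eqref{coer}. The Fourier transforms of the $\phi_j$ are uniformly bounded and tend to zero pointwise. As $|T|=2|\bld p|\Pi'$, it follows that $\Pi'\phi_j\to0$. The same holds with $\eta$ replaced by a cutoff $\eta_1$ which equals 1 on the support of $\eta$. Now $T\Pi=0$ implies $\Pi[T,\eta]\Pi=0$, and hence $\Pi[T,\eta]\Phi_j=\Pi[T,\eta]\Pi'\eta_1\Phi_j\to0$. Together with \eqref{Pi}, this gives $\Pi G_j\to0$. Consequently $\la\phi_j,G_j\ra$ and $\la S\phi_j,G_j\ra$ both tend to zero. Take the imaginary part of the first and the real part of the second. With $S\phi_j+\phi_j\to0$ and \eqref{coer}, one obtains
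\[
\la\phi_j,\im Y_z\,\phi_j\ra\to0,\qquad \limsup\,\la\phi_j,(c/r+\re Y_z)\phi_j\ra\le0 .
\]
For $z>0$, the second relation gives $\phi_j\to0$. For non-real $z$, the first gives $\phi_j\to0$ outside any ball around the origin. The second then covers the ball in which $c/r>2|z|$. Thus $\eta\Phi_j\to0$ for every $\eta$. Finally, take $\eta=1$ near the origin and put $\tilde\Phi_j=(1-\eta(\bld r/R_j))\Phi_j$, where $R_j\to\infty$ so slowly that $\tilde\Phi_j-\Phi_j\to0$. The commutator with $T$ and the remaining interaction are $O(1/R_j)$, which proves (E).

The matrix $T+\lambda\m$ has the eigenvalues $\pm\omega_1\pm\omega_2$, with $\omega_i^2=\bld p^2+\lambda^2m_i^2$. Thus $z-T-\lambda\m$ is singular exactly if
\begin{equation}\label{sing}
4z^2\bld p^2=(z^2-\lambda^2m_+^2)(z^2-\lambda^2m_-^2).
\end{equation}
For large $\bld p$, its inverse is bounded. Indeed, by \eqref{Pi} the diagonal blocks are $z$ on the range of $\Pi$ and $z-T$ on that of $\Pi'$, and the other blocks are bounded. If \eqref{sing} has no real solution $\bld p$, then (E) excludes normalized, weakly vanishing approximate solutions, both for $L(z,\lambda)$ and for its adjoint $L(\bar z,\bar\lambda)$. In this case $L(z,\lambda)$ is a Fredholm operator.

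The reality of the spectrum now follows by complex scaling. Fix $E=|E|e^{i\theta}$ with $0<\theta<\pi/2$, put $s=E^2$, and consider the holomorphic family
\[
F(z)=L(z,z/E)\qquad\text{on the sector }\ 0\le\arg z\le\theta .
\]
It connects the operator $F(E)$ of \eqref{dirac} with $F(1)=A-\m/E$. Condition \eqref{sing} becomes
\begin{equation}\label{sing2}
4\bld p^2=z^2(1-m_+^2/s)(1-m_-^2/s).
\end{equation}
The argument of the first bracket lies in $(0,\pi-2\theta)$, and that of the second in $[0,\pi-2\theta)$. The right-hand side is thus nonzero, with an argument in $(0,2\pi-2\theta)$. So \eqref{sing2} has no solution, and $F(z)$ is Fredholm throughout the sector. At $z=E$, its imaginary part $\im Y_E$ is positive definite. Hence $F(E)$ and its adjoint are injective, and $F(E)$ is invertible.

By the analytic Fredholm theorem \cite{GGK}, a holomorphic Fredholm family on a connected open set which is invertible at one point is invertible except at isolated points. According to \eqref{scale}, an exceptional point $z$ would make the whole ray $tz$ exceptional. There is thus no such point in the sector, and $F(1)$ is invertible. Taking adjoints and conjugating with $\Gamma$ covers the other three quadrants. Altogether, $EA-\m$ is boundedly invertible whenever $E^2$ is not real.

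For $E\ne0$, invertibility of $EA-\m$ yields the resolvent of $M$,
\begin{equation}\label{res}
R(E)=(E-M)^{-1}=E^{-1}[1+(EA-\m)^{-1}\m].
\end{equation}
To check this, put $\Phi=R(E)f$ and $\Phi'=(EA-\m)^{-1}\m f=E\Phi-f$. Then $A\Phi'=\m\Phi$, which means $(E-M)\Phi=f$. Also, $E-M$ is injective because $EA-\m$ is. From $\Gamma M\Gamma=-M$, one has $R(-E)=-\Gamma R(E)\Gamma$ and $(E^2-M^2)^{-1}=-R(E)R(-E)$. The spectrum of $M^2$ is therefore real.

For $m_-<E<m_+$, \eqref{sing2} with $z=1$ has no solution either. The analytic Fredholm theorem, now in the variable $E$, leaves only isolated points at which \eqref{pencil} has a finite-dimensional space of solutions. These solutions correspond one-to-one to those of \eqref{M2}, by $\Phi=\psi+M\psi/E$. That the rest of the real axis belongs to the spectrum will follow from the plane waves used for (D). Up to this point of detail, (A) is proved.

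For (B), the virial inequality \eqref{virial} must be extended to the continuum. The claim is that for each $E_0>0$ there is a $c>0$ such that
\begin{equation}\label{type}
\|(A-\m/E_0)\Phi\|\le c\|\Phi\|\quad\Longrightarrow\quad\la\Phi,\m\Phi\ra\ge c\|\Phi\|^2 .
\end{equation}
Put $\lambda=1/E_0$, and consider first the free operator $T+\lambda\m$. Its positive bands are among $\omega_1\pm\omega_2$, and these are at least $2\lambda m_2$ apart. A narrow spectral window around 1 thus contains at most one band for each $\bld p$. The momenta in this window are bounded, as the bands tend to $\infty$ and $0$. Within a band, $\m$ reduces to the number
\[
\lambda\,(m_1^2/\omega_1\pm m_2^2/\omega_2).
\]
It is positive, because $m^2/\sqrt{\bld p^2+\lambda^2m^2}$ increases strictly with $m$. For $m_1=m_2$, the lower band vanishes and does not enter. Hence $\m\ge c_0>0$ as a form on the spectral subspace of the window.

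If \eqref{type} failed, there would be unit vectors $\Phi_j$ with $L(1,\lambda)\Phi_j\to0$ and $\limsup\la\Phi_j,\m\Phi_j\ra\le0$. A subsequence converges weakly to a solution $\Phi$ of $L(1,\lambda)\Phi=0$, possibly zero. By (E), $\Phi_j-\Phi$ lies in the subspace of the window, up to errors which tend to zero. Thus
\[
\liminf\,\la\Phi_j,\m\Phi_j\ra\ge\la\Phi,\m\Phi\ra+c_0(1-\|\Phi\|^2).
\]
The right-hand side is positive by \eqref{virial}, and this contradiction proves \eqref{type}.

Now let $E$ be non-real and close to $E_0$. For a unit vector $\Phi$, either $\|(A-\m/E)\Phi\|\ge c/2$, or \eqref{type} applies. In the second case, $|\im\la\Phi,(A-\m/E)\Phi\ra|\ge c|\im E^{-1}|$. Therefore
\begin{equation}\label{growth}
\|(EA-\m)^{-1}\|+\|R(E)\|\le\mathrm{const}/|\im E|
\end{equation}
near every compact subset of $(0,\infty)$, and by symmetry also of $(-\infty,0)$. For $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$, this allows one to define
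\begin{equation}\label{HS}
\varphi(M)=-\frac1\pi\int\bar\partial\tilde\varphi(E)\,R(E)\,d^2E,\qquad
\tilde\varphi(x+iy)=[\varphi(x)+iy\varphi'(x)]\,\zeta(y/\delta).
\end{equation}
Here $\zeta\in C_c^\infty(-2,2)$ is real, even and equal to 1 on $[-1,1]$, and $\delta$ is small. This is the functional calculus of Dyn'kin, Helffer and Sj\"ostrand \cite{Da}. Its standard properties use only the resolvent identity, Cauchy's formula and \eqref{growth} near the support of $\varphi$. The map $\varphi\mapsto\varphi(M)$ is independent of $\zeta$ and $\delta$, linear and multiplicative. One has $M\varphi(M)=(x\varphi)(M)$, and $\varphi(M)=\varphi(E)$ on eigenvectors. The operator $\varphi(M)$ vanishes if the support of $\varphi$ avoids the spectrum. Finally, $R(E)(1-\varphi(M))$ extends holomorphically to each real point near which $\varphi=1$.

By \eqref{res}, $(\m R(E))^\dagger=\m R(\bar E)$. For real $\varphi$, the operator
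\begin{equation}\label{Aphi}
A\varphi(M)=\m\,(\varphi/x)(M)
\end{equation}
is thus bounded and hermitian. In other words, $\varphi(M)$ is symmetric with respect to $\la\cdot,A\,\cdot\ra$.

Suppose that $\varphi$ is supported within a distance $\delta$ of $E_0>0$, and that $\Phi$ is in the range of $\varphi(M)$. Then \eqref{Aphi} gives
\[
(A-\m/E_0)\Phi=\m\,k_\delta(M)\Phi,\qquad k_\delta(x)=(1/x-1/E_0)\,\zeta((x-E_0)/\delta).
\]
One has $|\bar\partial\tilde k_\delta|\le\mathrm{const}\,|y|/\delta$, on a support of area $O(\delta^2)$. Hence $\|k_\delta(M)\|=O(\delta)$ by \eqref{growth}. For small $\delta$, \eqref{type} applies and yields
\begin{equation}\label{local}
\la\Phi,A\Phi\ra\ge(c/E_0-O(\delta))\,\|\Phi\|^2\ge c'\|\Phi\|^2 .
\end{equation}

For a compact interval $I\subset(0,\infty)$, let $\mathcal S_I$ be the closed subspace on which $\varphi(M)=1$ for all $\varphi\in C_c^\infty(0,\infty)$ that equal 1 near $I$. It contains the range of $\varphi(M)$ whenever $\varphi$ is supported in $I$. Choose finitely many real $\varphi_k$ with $\sum\varphi_k^2=1$ near $I$, with supports so small that \eqref{local} holds for each. For $\Phi\in\mathcal S_I$,
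\[
\la\Phi,A\Phi\ra=\sum_k\la\varphi_k(M)\Phi,A\varphi_k(M)\Phi\ra
\ge c\sum_k\|\varphi_k(M)\Phi\|^2\ge c'\|\Phi\|^2 .
\]
The last step uses $\Phi=\sum\varphi_k(M)^2\Phi$. An upper bound follows from \eqref{Aphi}. So $\la\cdot,A\,\cdot\ra$ is an equivalent scalar product on $\mathcal S_I$, in which $M$ is bounded and symmetric. Consequently $M$ and $M^2$ are essentially self-adjoint on the union $\mathcal S$ of all $\mathcal S_I$. The functional calculus of the self-adjoint $M$ agrees on $\mathcal S$ with \eqref{HS}, since the resolvents agree. For either operator, a point $E_0>0$ is outside the spectrum exactly if $\varphi(M)=0$ for some $\varphi$ that equals 1 near $E_0$. Their positive spectra therefore coincide.

It remains to discard $\chi$. With $\check\varphi(x)=\varphi(-x)$, one has $\Gamma\varphi(M)\Gamma=\check\varphi(M)$. Take $\Phi,\Phi'\in\mathcal S_I$ and a real $\varphi\in C_c^\infty(0,\infty)$ which equals 1 near $I$. Then $\varphi(M)\Gamma\Phi=0$, because $\varphi\check\varphi=0$. By symmetry, $\la\Gamma\Phi,A\Phi'\ra=0$. For $\psi=\frac12(1+\Gamma)\Phi$, it follows that
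\begin{equation}\label{half}
\Phi=2\varphi(M)\psi,\qquad (\psi,\psi')=\la\Phi,A\Phi'\ra .
\end{equation}
The map $\Phi\mapsto\psi$ thus preserves the new scalar product and commutes with $M^2$. On each $\mathcal S_I$, it is bounded with a bounded inverse. For $f\in C_c^\infty(0,\infty)$, put $\varphi(x)=f(x^2)$ for $x>0$ and zero otherwise, and define $f(M^2)=\varphi(M)+\check\varphi(M)$. On $\mathcal H_+$, this equals $(1+\Gamma)\varphi(M)$. By \eqref{half}, the image of $\mathcal S$ is then exactly $\mathcal S_+$. This proves (B).

For (C), one has $B=0$, $A=1-D$ and $H=D+\m$. The unitary map will dilate each energy component by its own energy. Let $u,u'$ be vectors for which $U_tu$ and $U_tu'$ extend holomorphically to $\re t>0$. Such vectors form a dense, dilation invariant subspace. For $\kappa>0$ and $E$ in the first quadrant,
\[
\la u,(E-\kappa D-\m)^{-1}u'\ra=\la U_{\bar\kappa}u,(E-H)^{-1}U_\kappa u'\ra .
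\]
The operator $E-\kappa D-\m=\kappa F(E/\kappa)$ is invertible for $0\le\arg\kappa\le\arg E$. Both sides can thus be continued to $\kappa=E$:
\begin{equation}\label{cont}
\la u,(EA-\m)^{-1}u'\ra=\la U_{\bar E}u,(E-H)^{-1}U_Eu'\ra .
\end{equation}
By conjugation, the same holds in the fourth quadrant.

For real $\varphi\in C_c^\infty(0,\infty)$, define the bounded hermitian operator $\Omega_\varphi$ by \eqref{HS}, with $(EA-\m)^{-1}$ in place of $R(E)$. On the domain of $A$, \eqref{res} gives $\varphi(M)=\Omega_\varphi A$. Since $A$ has dense range, $\varphi_1(M)\Omega_{\varphi_2}=\Omega_{\varphi_1\varphi_2}$. The vectors $\Omega_\varphi u$ therefore lie in $\mathcal S$. They span a dense subspace, because each $\Phi\in\mathcal S$ has the form $\Omega_\varphi A\Phi$. With the spectral measure $P_H$ of $H$, define
\[
J_\varphi u=\int\varphi(x)\,dP_H(x)\,U_xu=\sum_l\varphi(H)(H-x_0)^l u_l .
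\]
Here $U_Eu=\sum(E-x_0)^lu_l$ is the Taylor series at any $x_0$ for which the disc $|E-x_0|<x_0$ contains the support of $\tilde\varphi$. Insert these series into \eqref{cont}, and apply \eqref{HS} to $H$ term by term. This gives
\[
\la\Omega_{\varphi_1}u,A\Omega_{\varphi_2}u'\ra=\la u,\Omega_{\varphi_1\varphi_2}u'\ra=\la J_{\varphi_1}u,J_{\varphi_2}u'\ra .
\]
So $\Omega_\varphi u\mapsto J_\varphi u$ extends to an isometry from the completion of $\mathcal S$ into the subspace $H>0$. It carries $\varphi(M)$ into $\varphi(H)$, because $\varphi_1(H)J_{\varphi_2}=J_{\varphi_1\varphi_2}$.

To see that it is onto, split $\varphi$ by a partition of unity into $O(1/\epsilon)$ pieces $\varphi_k$. Let their supports lie within $\epsilon$ of points $x_k$, with each point in at most two supports. The Taylor series at $x_k$ gives
\[
\|J_{\varphi_k}U_{x_k}^{-1}u-\varphi_k(H)u\|=O(\epsilon),
\]
uniformly in $k$. These errors are mutually orthogonal, except for neighbours, so their sum is $O(\epsilon^{1/2})$. Every $\varphi(H)u$ is thus in the closed range of the isometry. Such vectors are dense in the subspace $H>0$. Together with \eqref{half}, this proves (C).

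The proof of (D) rests on a criterion which holds for all $n$. Suppose that $\Phi_j=\psi_j+\chi_j$ are test functions, supported away from coinciding positions, such that
\begin{equation}\label{crit}
(w-T-\m/E)\Phi_j\to0,\qquad \m\chi_j\not\to0 .
\end{equation}
Then $\bar E^2$ is in the spectrum of $M^2$. Otherwise, put $\psi=(\bar E^2-M^2)^{-1}f$ for $f\in\mathcal H_+$, and $X=M^2\psi+\bar EM\psi$. By the closed graph theorem, $\|X\|\le\mathrm{const}\,\|f\|$. From $AM=\m$, one finds $(\bar EA-\m)X=\m f$. Hence
\[
\la\m\chi_j,f\ra=\la\Phi_j,\m f\ra=\la[E(w-T)-\m]\Phi_j,X\ra ,
\]
and the choice $f=\m\chi_j$ contradicts \eqref{crit}. The sets named in (A) and (D) are symmetric under complex conjugation, so the bar on $E$ plays no further role.

Plane waves provide such sequences. Put $\lambda=1/E$, and suppose that there are real momenta and complex numbers $\omega_i$ with
\begin{equation}\label{shell}
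\sum\bld p_i=0,\qquad \omega_i^2=\bld p_i^2+\lambda^2m_i^2,\qquad \sum\omega_i=1 .
\end{equation}
Let $v_i$ be an eigenvector of $\bld\alpha_i\bld p_i+\lambda m_i\beta_i$ with eigenvalue $\omega_i$ and positive helicity. Its two chiral components are proportional to $\lambda m_i$ and $\omega_i-|\bld p_i|$, and neither vanishes. The product $v=v_1\otimes\dots\otimes v_n$ satisfies $(1-T-\lambda\m)v=0$. Its parts in the eigenspaces of $\Gamma$ obey $(1-T)v_+=\lambda\m v_-$. If $\m v_-$ vanished, one would have $\sum\epsilon_i|\bld p_i|=1$ for all signs with $\prod\epsilon_i=1$. Averaging over these signs gives $0=1$, so $\m v_-\ne0$. Now multiply the plane wave by normalized, ever wider envelopes, placed where all interparticle distances tend to infinity. The resulting functions satisfy \eqref{crit}.

For $n=2$ and real $s\ne0$ outside $[m_-^2,m_+^2]$, \eqref{sing2} with $z=1$ has a real solution. So \eqref{shell} can be satisfied. As the spectrum is closed, this completes (A).

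For $n\ge3$, let $m_n$ be the smallest mass, and put
\[
\delta=m_n^2\Big/\sum_{i<n}m_i^2\le\frac12,\qquad
x_1=\dots=x_{n-1}=\frac1{n-1-\delta},\qquad x_n=-\delta x_1 .
\]
Then $\sum x_i=1$ and $\sum m_i^2/x_i=0$. For $1/s=\lambda^2=a+ib$, take
\begin{equation}\label{omega}
\omega_i=x_i+\frac{i\,m_i^2b}{2x_i},\qquad
\bld p_i^2=x_i^2-m_i^2a-\frac{m_i^4b^2}{4x_i^2}.
\end{equation}
These values satisfy the last two conditions of \eqref{shell}. For large $|s|$, the $\bld p_i^2$ are positive and close to $x_i^2$. Each $|x_i|$ is strictly smaller than the sum of the others, since $1<n-2+\delta$. The momenta can therefore be arranged in a closed polygon, $\sum\bld p_i=0$. It is this step which fails for $n=2$.

For three equal masses $m$, one has $x_1=x_2=2/3$ and $x_3=-1/3$. If $|s|\ge9m^2$, then $m^4b^2\le\frac29(\frac19-m^2a)$. This gives $\bld p_3^2\ge0$, and $\bld p_1^2=\bld p_2^2>\bld p_3^2$, so the triangle closes. The negative sign of $x_n$ shows the origin of the complex spectrum. It comes from the waves with mixed signs of the energy which also cause the continuum dissolution of Brown and Ravenhall \cite{BR}.

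The unmodified two-body Breit operator fails for a different reason. Let $v$ be the spin singlet with $\gamma_1^5=-\gamma_2^5=1$. On $v$, the matrix $T$ vanishes for every $\bld p$, and \eqref{breit} gives $w=1-g/r$. The vector $u=\m v$ is a nonzero singlet with $\Gamma=1$. With $T_3=\alpha_{1,3}-\alpha_{2,3}$, it satisfies $T_3^2u=4u$. Let $\eta_j$ be normalized, rescaled copies of a fixed bump function, of radius $j^{-1/2}$ and centred on the sphere $r=g$. For any complex $\lambda\ne0$, put
\[
\Phi_j=\Big(v-\frac{\lambda}{4j}\,T_3u\Big)\,e^{ijr_3}\eta_j ,
\]
where $r_3$ is the third component of $\bld r$. The leading term of $-T\Phi_j$ is $\lambda u\,e^{ijr_3}\eta_j$, and it cancels that of $-\lambda\m\Phi_j$. All other terms of $(w-T-\lambda\m)\Phi_j$ are $O(j^{-1/2})$, while $\|\m\chi_j\|=|u|$. By \eqref{crit}, every $s\ne0$ is in the spectrum, and so is $s=0$ by closure. This completes (D).

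The two-body solutions $\Phi$ and $\Gamma\Phi$, with energies $E$ and $-E$, have the same $\psi$. Both are therefore represented in $\mathcal S_+$. The negative values of $s$ in (A), by contrast, belong to no real energy, and they are excluded from the state space. Whether a positive scalar product exists on that part as well has not been decided here. Nor do the proofs cover confining potentials, or the two-body operator which \cite{HHP} derives from the S-matrix, whose hyperfine term still depends on $E$. For three or more particles, \eqref{ortho} remains valid for any bound states that exist. However, (D) shows that no choice of decaying interaction can give \eqref{M2} a real spectrum there.

\end{document}
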